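\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xx}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Weierstrass semigroups and pure gaps\\ on curves with a given Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

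\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field of any characteristic, and let $\Delta$ be any lattice polygon with an interior lattice point. We compute the dimension of every divisor supported at infinity on the generic curve with Newton polygon $\Delta$. Prescribed tangencies with the toric boundary are allowed. The main step is to show that a special divisor of this kind has a monomial basis if neither it nor its residual has a base point at infinity. As a consequence, the Weierstrass semigroup and the pure gaps at any set of points at infinity are given by a bipartite matching rule on the interior lattice points of $\Delta$. We make the answer explicit for general plane curves with three points whose tangent lines form a triangle, for every order of contact.
\end{abstract}

\section{Introduction}

Let $\xx$ be a smooth irreducible projective curve of genus $g$ over an algebraically closed field $\K$, and let $P_1,\dots,P_r\in\xx$ be distinct. For $a\in\N_0^r$, put $Z_a=\sum a_iP_i$ and $|a|=\sum a_i$. The Weierstrass semigroup at these points is
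$$
H(P_1,\dots,P_r)=\{a\in\N_0^r : Z_a \text{ is the pole divisor of a function on } \xx\},
$$
and the remaining tuples are the gaps. A tuple $a$ is a pure gap if $\ell(Z_a)=\ell(Z_a-P_i)$ for every $i$, where $\ell(D)$ is the dimension of the Riemann--Roch space $\cL(D)$. We write $G_0(P_1,\dots,P_r)$ for the set of pure gaps.

These semigroups appear in \cite{ACGH} and were studied for pairs of points by Kim \cite{Kim} and Homma \cite{Homma}. Pure gaps were introduced by Homma and Kim \cite{HK}, and at several points by Carvalho and Torres \cite{CT}, in order to improve the Goppa bound. Finding them amounts to computing $\ell(Z_a)$ for all $a$, and this has mostly been done one family at a time; see for instance \cite{Matthews}, \cite{TT}. For smooth plane curves of degree $d$, Kim and Kang \cite{KK} treated pairs of inflection points with contact at least $d-2$. Borges and Cunha \cite{BC} found all pure gaps at three points whose tangent lines have contact $d-1$ and form a triangle with those points as vertices. Total inflection points of general nodal plane curves were treated by Coppens and Kato \cite{CK}.

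The three points of \cite{BC} are the points at infinity of a curve whose Newton polygon is a triangle. For an arbitrary polygon, Kawaguchi \cite{Kawaguchi} gave a sufficient condition for an integer to be a gap at one point at infinity, and showed that it is necessary under an additional assumption. Castryck and Cools \cite{CC} computed the invariants of pencils defined by monomials. Giuffrida, Maggioni and Re \cite{GMR} determined the cohomology of the line bundles of $\PP^1\times\PP^1$ restricted to a general curve. The difficulty in general is cancellation. On the curves of \cite{BC}, the monomial differentials have distinct orders at each of the three points. For most polygons they do not, and the answer depends on the coefficients of the equation. In this paper we solve the problem for general coefficients, for every polygon, any number of points at infinity, and every characteristic.

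Let $\Delta\subset\R^2$ be a convex lattice polygon, let $I$ be its set of interior lattice points, and assume that $g=\#I\geq 1$. Let $T$ be the torus with coordinates $x,y$, write $z^m=x^{m_1}y^{m_2}$ for $m\in\Z^2$, and let $S\supset T$ be the projective toric surface of $\Delta$. If $f$ is a Laurent polynomial with Newton polygon $\Delta$, then $\xx_f$ denotes the closure of $\{f=0\}$ in $S$. Fix one such polynomial $f_0$ over $\K$, and let its interior coefficients vary:
$$
V=\Big\{f_0+\sum_{m\in I}u_mz^m\Big\}\cong\mathbb A^g .
$$
We work under the following hypothesis.
\begin{equation}\label{hyp}
\fbox{\begin{minipage}{0.8\textwidth}
The curve $\xx_{f_0}$ is smooth, and every Laurent polynomial in $V$ is irreducible.
\end{minipage}}
\end{equation}
For every $\Delta$, a general $f_0$ satisfies \eqref{hyp}; see Lemma \ref{general}. The \emph{generic curve} of the family is the curve $\xx_f$ over $F=\K(u_m:m\in I)$, where the $u_m$ are indeterminates.

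All curves in the family meet $S\setminus T$ in the same points $P_1,\dots,P_n$, the \emph{points at infinity}. Each $P_i$ lies on the boundary curve of one edge of $\Delta$, and it is met with a fixed multiplicity $\mu_i\geq1$. Let $\nu_i$ be the primitive inward normal of that edge. A \emph{divisor at infinity} is any integer combination of $P_1,\dots,P_n$. There is a canonical divisor $W$ of this form. Our main result is the following.

\begin{theorem}\label{monomial}
Let $D$ be a divisor at infinity on the generic curve of a family satisfying \eqref{hyp}. Suppose that $|D|$ and $|W-D|$ are nonempty and have no base point at infinity. Then $\cL(D)$ is spanned by monomials.
\end{theorem}

This determines the dimension of every divisor at infinity. For a finite nonempty set $A\subset\Z^2$, let
$$
D_A=-\sum_{i=1}^n\mu_i\min_{m\in A}\langle m,\nu_i\rangle\,P_i .
$$
It is the least divisor whose Riemann--Roch space contains $z^m$ for all $m\in A$. Let $E^+$ denote the positive part of a divisor $E$.

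\begin{theorem}\label{dimension}
For every divisor at infinity $D$ on the generic curve of a family satisfying \eqref{hyp},
$$
\ell(D)=\max\Big\{0,\ \deg D+1-g,\ \max_A\big(\#A-\deg(D_A-D)^+\big)\Big\},
$$
where $A$ runs through the nonempty subsets of the lattice translates of $I$.
\end{theorem}

Every divisor defined over $F$ is linearly equivalent to a divisor at infinity (Lemma \ref{pid}), so Theorem \ref{dimension} covers all divisor classes of the generic curve over $F$.

To state the result on semigroups, let $\delta_i(m)=\langle m,\nu_i\rangle-\min_\Delta\langle\cdot,\nu_i\rangle$ be the lattice distance from $m$ to the edge of $P_i$, and put
$$
w_i(m)=\mu_i(\delta_i(m)-1)+1 .
$$
Choose any $r$ of the points at infinity, numbered $P_1,\dots,P_r$. For $b\in\N_0^r$, define
$$
N(b)=\#\{m\in I: w_i(m)\leq b_i\text{ for some } i\leq r\},\qquad \eps(b)=|b|-N(b).
$$
Tuples are compared coordinate by coordinate.

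\begin{theorem}\label{semigroup}
Assume \eqref{hyp}. There is a dense open set $U\subset V$ such that, on every curve $\xx_f$ with $f\in U$ and for every $a\in\N_0^r$,
$$
\ell(Z_a)=1+\max_{0\leq b\leq a}\eps(b).
$$
Among the tuples $b$ attaining the maximum there is a least one, $\lfloor a\rfloor$. Moreover, $a\in H(P_1,\dots,P_r)$ if and only if $\lfloor a\rfloor=a$, and $a\in G_0(P_1,\dots,P_r)$ if and only if $\lfloor a\rfloor_i<a_i$ for all $i$.
\end{theorem}

The maximum is the deficiency of a bipartite graph, so it is computed by a matching algorithm (Corollary \ref{matching}). As an application, we treat the configuration of \cite{BC} with an arbitrary order of contact. The case $e=d-1$ below is the one solved there.

\begin{theorem}\label{three}
Let $d\geq4$ and $2\leq e\leq d-1$, and let $P_1,P_2,P_3\in\PP^2$ be noncollinear. Let $\xx$ be general among the plane curves of degree $d$ that meet the lines $P_1P_2$, $P_2P_3$, $P_3P_1$ with multiplicity $e$ at $P_1$, $P_2$, $P_3$, respectively. Define $N$ and $\eps$ as above, using $I=\{(\alpha,\beta,\gamma)\in\N_0^3:\alpha+\beta+\gamma=d-3\}$ and
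$$
w_1=\beta+e\gamma+1,\qquad w_2=\gamma+e\alpha+1,\qquad w_3=\alpha+e\beta+1 .
$$
Then $\ell(Z_a)=1+\max\{0,\eps(a)\}$ for all $a\in\N_0^3$. The pure gaps at $(P_1,P_2,P_3)$ are
\begin{enumerate}[\rm(1)]
\item the triples $a$ of positive integers with $|a|\leq N(a)$, and
\item the triples $(w_1(m_1),w_2(m_2),w_3(m_3))$, where $m_1,m_2,m_3\in I$ satisfy $w_i(m_i)<w_i(m_j)$ for all $j\neq i$.
\end{enumerate}
The equality $\ell(Z_a)=\max\{1,|a|+1-g\}$ holds for all $a$ if and only if $2e+2\leq d$, and in that case there are $\binom g3$ pure gaps.
\end{theorem}

The proof of Theorem \ref{monomial} shows that the zeros of a special function stay fixed when the curve moves in a suitable pencil. The function then extends to the surface, where it can be factored. The first step is a version of Mumford's theorem on zero-cycles \cite{Mumford}, and reflects the symplectic geometry behind the integrable systems of \cite{Beauville} and \cite{GK}. To make it work in every characteristic, we replace differential forms by Milnor symbols and by valuations of the kind used by Bieri and Groves \cite{BG}. The principle that special divisors on a general curve should come from the ambient surface is familiar from Lazarsfeld's work on K3 surfaces \cite{Lazarsfeld}.

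Section \ref{sec2} collects the facts we need about curves on toric surfaces. Section \ref{sec3} studies the zeros of functions on the generic curve. Theorems \ref{monomial} and \ref{dimension} are proved in Section \ref{sec4}, and Theorem \ref{semigroup} in Section \ref{sec5}, where we also find the gap sequences and Kim maps. Section \ref{sec6} contains the proof of Theorem \ref{three}, examples, and remarks on the hypotheses and on finite fields.

\section{Preliminaries}\label{sec2}

We use \cite{Fulton} for toric surfaces. For a field $L\supset\K$, let $L[T]=L[x^{\pm1},y^{\pm1}]$, and let $L[I]$ be the span of the monomials $z^m$ with $m\in I$. The Newton polygon of $h\in L[T]$ is denoted by $\Delta(h)$.

The lattice points of $\Delta$ embed $S$ in a projective space, and the curves $\xx_f$ are hyperplane sections that miss the torus-fixed points. Orient the boundary of $\Delta$ counterclockwise. If an edge starts at the vertex $v$ and has primitive direction $\tau$, then the part of $f$ supported on it is a constant multiple of
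\begin{equation}\label{edge}
z^v\prod_i(1+c_iz^{\tau})^{\mu_i},\qquad c_i\in\K^*,
\end{equation}
with one factor for each point $P_i$ of that edge. In particular, these $\mu_i$ add up to the lattice length of the edge.

\begin{lemma}\label{general}
Suppose that $\prod_{i=1}^n c_i^{\mu_i'}\neq1$ for every integer tuple $0\leq\mu'\leq\mu$ other than $0$ and $\mu$. Then every polynomial in $V$ is irreducible. In particular, \eqref{hyp} holds for a general $f_0$ with Newton polygon $\Delta$.
\end{lemma}

\begin{proof}
By \eqref{edge}, the ratio of the coefficients at the two ends of an edge is the product of the corresponding $c_i^{\mu_i}$. Going once around $\Delta$ gives $\prod c_i^{\mu_i}=1$. Suppose $f\in V$ is a product $f_1f_2$ of two nonunits. The edge polynomials of $f_1$ divide those of $f$. Going around $\Delta(f_1)$, in both directions if it is a segment, we get $\prod c_i^{\mu'_i}=1$ with $0\leq\mu'\leq\mu$ and $\mu'\neq0,\mu$.

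For general $f_0$, Bertini's theorem for hyperplane sections shows that $\xx_{f_0}$ is smooth and that all $\mu_i$ equal $1$. The tuple $(c_i)$ is then a general point of the torus $\prod c_i=1$, on which no proper nonempty subproduct is identically $1$.
\end{proof}

From now on, \eqref{hyp} is assumed. By the Nullstellensatz, the members of $V$ with coefficients in any extension of $\K$ are also irreducible. Smoothness is an open condition, so the generic curve is smooth.

Let $\xx_f$ be a smooth member of the family, defined over $L$. Let $\omega$ be the residue of $dx\wedge dy/(xyf)$ along $\xx_f$, and put $W=\dv(\omega)$. The form $dx\wedge dy/(xy)$ has a simple pole along every boundary curve, so adjunction gives
\begin{equation}\label{orders}
\dv(z^m)=\sum_{i=1}^n\mu_i\langle m,\nu_i\rangle P_i,\qquad
\dv(z^m\omega)=\sum_{i=1}^n(w_i(m)-1)P_i .
\end{equation}
By Pick's formula $\deg W=2g-2$, so $\xx_f$ has genus $g$. No nonzero element of $L[I]$ is a multiple of $f$. Hence restriction to $\xx_f$ identifies $L[I]$ with $\cL(W)$, as in \cite{Khovanskii}. We use this identification throughout.

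We say that a nonzero $h\in L[T]$ \emph{avoids infinity} if the closure of $\{h=0\}$ in $S$ contains none of $P_1,\dots,P_n$. This property does not depend on $f$, and it passes to the factors of $h$. The order of $h$ along the boundary curve through $P_i$ is $\min_{\Delta(h)}\langle\cdot,\nu_i\rangle$. Therefore, on $\xx_f$,
\begin{equation}\label{avoid}
v_{P_i}(h)\geq\mu_i\min_{m\in\Delta(h)}\langle m,\nu_i\rangle ,
\end{equation}
with equality for all $i$ if and only if $h$ avoids infinity. In particular, if $h\in L[I]$ and $h\omega$ has no zero at infinity, then $h$ avoids infinity.

The mixed area of two lattice polygons, possibly degenerate, is
\begin{equation}\label{mv}
\MV(A,B)=\MV(B,A)=-\sum_{\sigma}\operatorname{length}(\sigma)\min_{m\in A}\langle m,\nu_\sigma\rangle .
\end{equation}
Here $\sigma$ runs through the edges of $B$, with lattice length $\operatorname{length}(\sigma)$ and primitive inward normal $\nu_\sigma$, and a segment has two opposite edges. Bernstein's inequality states that
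\begin{equation}\label{bernstein}
\dim_L L[T]/(h,h')\leq\MV(\Delta(h),\Delta(h'))
\end{equation}
for coprime $h,h'\in L[T]$. It holds in every characteristic, because the right side is the intersection number of the closures of the two curves in a suitable smooth toric surface \cite[Sections 5.4 and 5.5]{Fulton}.

Finally, we use Weil reciprocity for Milnor $K$-groups \cite[Proposition 7.4.4]{GS}. If $C$ is a smooth projective curve over an algebraically closed field $\Omega$, and $\partial_P:K_3^M(\Omega(C))\to K_2^M(\Omega)$ is the tame symbol at $P$, then
\begin{equation}\label{weil}
\sum_{P\in C}\partial_P(\kappa)=0\qquad\text{for all }\kappa\in K_3^M(\Omega(C)).
\end{equation}

\section{Zeros of functions on the generic curve}\label{sec3}

In this section and the next, $f=f_0+\sum u_mz^m$ has indeterminate coefficients $u_m$, and $\xx=\xx_f$ is the generic curve. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $F$.

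\begin{lemma}\label{isotropic}
Let $\varphi$ be a nonzero function on $\xx$ over $\Omega$, and let $Q_j=(x_j,y_j)$, $j=1,\dots,t$, be its distinct zeros and poles in $T$. Then
$$
\trdeg_\K\K(x_1,y_1,\dots,x_t,y_t)\leq t .
$$
\end{lemma}

\begin{proof}
Let $s$ be this transcendence degree, and choose a transcendence basis among the $2t$ coordinates. Give its elements real values that are linearly independent over $\Q$. This defines a monomial valuation trivial on $\K$, which we extend to a valuation $v:\Omega^*\to\R$. For $c\neq0,1$, either $v(c)=v(1-c)$ or one of these numbers is zero. Hence there is a homomorphism
$$
\Phi:K_2^M(\Omega)\longrightarrow\textstyle\bigwedge^2_\Q\R,\qquad \{c,c'\}\longmapsto v(c)\wedge v(c').
$$
It kills torsion, and it kills every symbol with an entry in $\K^*$.

Apply \eqref{weil} to $\kappa=\{\varphi,x,y\}$. The functions $x$ and $y$ are units on $T$, so the points of $T$ contribute $\sum k_j\{x_j,y_j\}$, where $k_j=v_{Q_j}(\varphi)\neq0$. Now consider $P_i$. Choose a basis $m,m'$ of $\Z^2$ with $\langle m,\nu_i\rangle=0$. Up to $2$-torsion, $\{x,y\}=\pm\{z^m,z^{m'}\}$. The function $z^m$ is a unit at $P_i$, and its value there lies in $\K^*$ by \eqref{edge}. So $\partial_{P_i}\{\varphi,z^m,z^{m'}\}$ is a symbol with an entry in $\K^*$, and $\Phi(\partial_{P_i}\kappa)=0$. It follows that
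\begin{equation}\label{wedge}
\sum_{j=1}^t k_j\,v(x_j)\wedge v(y_j)=0 .
\end{equation}

As $\chi$ runs through the $\Q$-linear maps $\R\to\Q$, the vectors $(\chi v(x_j),\chi v(y_j))_{j}$ form a subspace of $\Q^{2t}$ of dimension at least $s$. By \eqref{wedge}, this subspace is isotropic for the nondegenerate alternating form $\sum k_j\,dX_j\wedge dY_j$. Therefore $s\leq t$.
\end{proof}

\begin{theorem}\label{pencil}
Let $D$ be a divisor at infinity. Over $\Omega$, let $\varphi\in\cL(D)$ have divisor $E-D$ with $E$ supported in $T$. Let $\psi\in\cL(W-D)$, and put $h=\varphi\psi\in\Omega[I]$. If $\lambda\in\Omega$ and $\xx_{f+\lambda h}$ is smooth, then the subscheme $E\subset T$ lies on $\xx_{f+\lambda h}$, and $E\sim D$ on that curve.
\end{theorem}

\begin{proof}
Both $f$ and $h$ vanish on the scheme $E$, which gives the first assertion.

Suppose first that the coordinates of $\varphi$ in a basis of $\cL(D)$ defined over $F$ are algebraically independent over $F$. Put $\rho=\ell(D)-1$. Write $E=\sum_{j=1}^t k_jQ_j$ with distinct $Q_j$ and $k_j>0$, and let $E_0=\sum Q_j$. Let $L\subset\Omega$ be the algebraic closure of the field generated over $\K$ by the coordinates of the $Q_j$.

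The divisor $E-D$ is defined over the compositum $LF$, so a scalar multiple of $\varphi$ is defined over $LF$. Thus $LF$ contains the ratios of the coordinates of $\varphi$, and $\trdeg_\K LF\geq g+\rho$. Lemma \ref{isotropic} gives $\trdeg_\K L\leq t$, and hence
\begin{equation}\label{lower}
\trdeg_L LF\geq g+\rho-t .
\end{equation}
Let $\Lambda\subset V$ consist of the polynomials that vanish at $Q_1,\dots,Q_t$. It is an affine subspace defined over $L$, and it contains $f$. Its dimension is $\ell(W-E_0)$, computed on $\xx$. Since $\ell(E_0)\leq\ell(E)=\rho+1$, the Riemann--Roch theorem yields
\begin{equation}\label{upper}
\dim\Lambda=\ell(E_0)-t-1+g\leq g+\rho-t .
\end{equation}
By \eqref{lower} and \eqref{upper}, $f$ is a generic point of $\Lambda$ over $L$. Over the open subset of $\Lambda$ where the curve is smooth, the points $Q_j$ and $P_i$ are constant sections of the family. The condition $\sum k_jQ_j\sim D$ is closed by semicontinuity, is defined over $L$, and holds at $f$. So it holds on the whole open subset, and in particular at $f+\lambda h$.

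For the general case, let $B$ be the set of all triples $(\varphi,\psi,\lambda)$ that satisfy the hypotheses. It is an open subset of the affine space $\cL(D)\times\cL(W-D)\times\mathbb A^1$. The zero schemes $E$ form a finite flat family over $B$. This family lies in the smooth family of curves $\xx_{f+\lambda\varphi\psi}$, so it is a relative effective divisor there. Thus $E\sim D$ is a closed condition on $B$. The triples already treated are Zariski dense in $B$, because $\Omega$ has infinite transcendence degree over $F$. This completes the proof.
\end{proof}

\section{Riemann--Roch spaces of divisors at infinity}\label{sec4}

Let $R=F[T]/(f)$ be the coordinate ring of $\xx\cap T$. The first lemma is a standard observation on generic members of linear systems.

\begin{lemma}\label{pid}
The ring $R$ is a principal ideal domain. Hence every divisor on $\xx$ defined over $F$ is linearly equivalent to a divisor at infinity.
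\end{lemma}

\begin{proof}
The equation $f=0$ can be solved for any one of the $u_m$. So $\K[T][u_m:m\in I]/(f)$ is a polynomial ring over $\K[T]$, and it is factorial. Its localization $R$ is a factorial Dedekind domain.
\end{proof}

In the next three lemmas, $h\in F[I]$ is a nonzero polynomial that avoids infinity, and $h_1,\dots,h_s$ are its pairwise nonassociate irreducible factors in $F[T]$. Our aim is to show that $h$ has the same factorization in $R$ as in $F[T]$.

\begin{lemma}\label{extend}
If $\varphi\in R$ divides $h$ in $R$, then $\varphi=c\,z^m\prod h_j^{k_j}$ on $\xx$ for some $c\in F^*$, $m\in\Z^2$ and $k_j\in\Z$.
\end{lemma}

\begin{proof}
Write $\dv(\varphi)=E-D$, with $E$ effective and supported in $T$, and with $D$ at infinity. Then $\psi=h/\varphi$ belongs to $\cL(W-D)$. Let $\lambda\in\Omega$ be transcendental over $F$, and let $\xx_\lambda=\xx_{f+\lambda h}$. This curve is smooth, since it specializes to $\xx$. By Theorem \ref{pencil}, there is a function $\sigma$ on $\xx_\lambda$ with divisor $E-D$. It can be chosen over $F(\lambda)$, because this divisor is defined over $F(\lambda)$.

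Consider the factorial ring $B=F[T][1/h]$, and make it an $F[\lambda]$-algebra by $\lambda\mapsto-f/h$. Then
$$
B\cong F[\lambda][T][1/h]/(f+\lambda h).
$$
So $B\otimes_{F[\lambda]}F(\lambda)$ is the coordinate ring of the part of $\xx_\lambda\cap T$ where $h\neq0$, and $\sigma$ is a unit of this ring. If $\theta\in F[\lambda]$ is irreducible with root $\lambda_0$, then
$$
B/\theta B\cong F(\lambda_0)[T][1/h]/(f+\lambda_0h).
$$
This is a domain, since $f+\lambda_0h$ is irreducible by \eqref{hyp} and does not divide $h$. Thus every such $\theta$ is prime in $B$. It follows that $\sigma$ is the product of an element of $F(\lambda)^*$ and a unit of $B$. Consequently, some product $z^m\prod h_j^{k_j}$ has divisor $E-D$ on $\xx_\lambda$.

Each of $z^m,h_1,\dots,h_s$ has the same divisor on $\xx_\lambda$ as on $\xx$. In $T$, this follows from the equality of ideals $(f+\lambda h,h_j)=(f,h_j)$. At infinity, it follows from the equality case of \eqref{avoid}. So $z^m\prod h_j^{k_j}$ and $\varphi$ have the same divisor on $\xx$.
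\end{proof}

\begin{lemma}\label{dominant}
For each $j$, there is a maximal ideal $\fp_j\subset R$ such that
$$
v_{\fp_j}(h_j)>\sum_{l\neq j}v_{\fp_j}(h_l).
$$
\end{lemma}

\begin{proof}
Otherwise, $h_j$ divides $h'=\prod_{l\neq j}h_l$ in $R$, and $R/h_jR$ is a quotient of $F[T]/(h_j,h')$. The divisor of $h_j$ has degree zero and $h_j$ avoids infinity, so \eqref{avoid} and \eqref{mv} give
$$
\dim_FR/h_jR=-\sum_iv_{P_i}(h_j)=\MV(\Delta(h_j),\Delta).
$$
By \eqref{bernstein}, we get $\MV(\Delta(h_j),\Delta)\leq\MV(\Delta(h_j),\Delta(h'))$. However, $h'$ divides $h$ in $F[T]$, so a translate of $\Delta(h')$ lies in the interior of $\Delta$. Since $\Delta(h_j)$ is not a point, summing over its edges in \eqref{mv} gives $\MV(\Delta(h_j),\Delta(h'))<\MV(\Delta(h_j),\Delta)$. This is a contradiction.
\end{proof}

The inequalities in Lemma \ref{dominant} show that $\fp_1,\dots,\fp_s$ are distinct.

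\begin{lemma}\label{prime}
For each $j$, the ideal $\fp_j$ is generated by $h_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{pid}, $\fp_j$ has a generator $\pi$. It divides $h$, so Lemma \ref{extend} gives $\pi=c\,z^m\prod h_l^{k_l}$. Not all $k_l$ vanish, because $\pi$ is not a unit. Let $l$ be any index for which $|k_l|$ is maximal. Then
$$
|v_{\fp_l}(\pi)|\geq|k_l|\Big(v_{\fp_l}(h_l)-\sum_{l'\neq l}v_{\fp_l}(h_{l'})\Big)\geq|k_l|\geq1 .
$$
Since $\pi$ generates $\fp_j$, this forces $l=j$ and $|k_j|=1$. Every nonzero exponent therefore has maximal absolute value, so $k_j$ is the only one. Finally, $k_j=1$ because both $\pi$ and $h_j$ lie in $\fp_j$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{monomial}}]
Write $D=\sum a_iP_i$. The field $F$ is infinite and no $P_i$ is a base point of $|D|$. Hence $\cL(D)$ is spanned by functions $\varphi$ with $v_{P_i}(\varphi)=-a_i$ for all $i$. Fix such a $\varphi$. Likewise, choose $\psi\in\cL(W-D)$ with the least allowed order at every $P_i$, and put $h=\varphi\psi\in F[I]$. The differential $h\omega$ has no zero at infinity, so $h$ avoids infinity.

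Lemma \ref{extend} gives $\varphi=c\,z^m\prod h_j^{k_j}$, and Lemma \ref{prime} gives $k_j=v_{\fp_j}(\varphi)\geq0$. So $\varphi$ is the restriction of a Laurent polynomial $\tilde\varphi$ that avoids infinity. By \eqref{avoid},
$$
\mu_i\min_{m\in\Delta(\tilde\varphi)}\langle m,\nu_i\rangle=v_{P_i}(\varphi)=-a_i\qquad(i=1,\dots,n).
$$
By \eqref{orders}, every monomial of $\tilde\varphi$ belongs to $\cL(D)$.
\end{proof}

\begin{lemma}\label{hull}
Let $D_1$ be a divisor at infinity such that $|D_1|$ and $|W-D_1|$ are nonempty and $|D_1|$ has no base point at infinity. Then there is a divisor at infinity $D_2\geq D_1$ such that
$$
\cL(W-D_2)=\cL(W-D_1),\qquad \ell(D_2)=\ell(D_1)+\deg(D_2-D_1),
$$
and both $\cL(D_2)$ and $\cL(W-D_2)$ are spanned by monomials.
\end{lemma}

\begin{proof}
Let $D_2-D_1$ be the part at infinity of the base divisor of $|W-D_1|$. The first equality is clear, the second is the Riemann--Roch theorem, and $|W-D_2|$ has no base point at infinity. If $P_i$ occurs in $D_2-D_1$, then $\cL(W-D_2+P_i)=\cL(W-D_2)$, so $\ell(D_2-P_i)=\ell(D_2)-1$. If it does not, then $P_i$ is not a base point of $|D_2|$ because it is not a base point of $|D_1|$. Thus Theorem \ref{monomial} applies to $D_2$ and to $W-D_2$.
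\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dimension}}]
If $A$ lies in a translate of $I$, then the monomials $z^m$ with $m\in A$ are linearly independent on $\xx$. Hence
$$
\ell(D)\geq\ell(D_A)-\deg(D_A-D)^+\geq\#A-\deg(D_A-D)^+ .
$$
Together with the Riemann--Roch theorem, this shows that $\ell(D)$ is at least the stated maximum.

For the converse, we may assume that $\ell(D)>0$ and $\ell(W-D)>0$. Subtract from $D$ the part at infinity of its base divisor. This gives $D_1\leq D$ with $\ell(D_1)=\ell(D)$. Let $D_2$ be as in Lemma \ref{hull}, and let $A=\{m:z^m\in\cL(D_2)\}$. If $z^{m'}\in\cL(W-D_2)$, then $A+m'\subset I$ by \eqref{orders}. So $A$ lies in a translate of $I$, and $\ell(D_2)=\#A$. Since $D_A\leq D_2$, we have $(D_A-D)^+\leq D_2-D_1$. Therefore
$$
\ell(D)=\#A-\deg(D_2-D_1)\leq\#A-\deg(D_A-D)^+ .
$$
\end{proof}

The lower bound in this proof holds on every smooth member of the family. By semicontinuity, for each fixed $D$ the formula holds on a dense open subset of $V$.

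\section{The semigroup and the pure gaps at $(P_1,\dots,P_r)$}\label{sec5}

For $b\in\N_0^r$, put
$$
M_b=\{m\in I: w_i(m)>b_i\text{ for }i=1,\dots,r\},
$$
so that $\#M_b=g-N(b)$. By \eqref{orders}, the monomials in $\cL(W-Z_b)$ are exactly the $z^m$ with $m\in M_b$. The Riemann--Roch theorem then gives
\begin{equation}\label{easy}
\ell(Z_b)\geq1+\eps(b)
\end{equation}
on every smooth member of the family. Equality holds if and only if $\cL(W-Z_b)$ is spanned by monomials.

\begin{proof}[{\bf Proof of Theorem \ref{semigroup}}]
For a smooth member of the family, let $a'_i\geq0$ be the largest pole order at $P_i$ of a function in $\cL(Z_a)$. Thus $Z_{a'}$ is the floor of $Z_a$ in the sense of \cite{MMP}. We have $\cL(Z_{a'})=\cL(Z_a)$, and $|Z_{a'}|$ has no base point.

On the generic curve, $\cL(W-Z_{a'})$ is either zero or spanned by monomials, by Lemma \ref{hull}. Hence $\ell(Z_a)=1+\eps(a')$. On the other hand, \eqref{easy} gives $\ell(Z_a)\geq\ell(Z_b)\geq1+\eps(b)$ for all $b\leq a$. This proves the formula on the generic curve. If $b$ attains the maximum, then $\cL(Z_b)=\cL(Z_a)$, so $b\geq a'$. Therefore $a'$ is the least tuple attaining the maximum.

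For $|a|>2g-2$, the number $\ell(Z_a)$ is the same on all smooth members. Only finitely many tuples remain. By semicontinuity, there is a dense open set $U\subset V$ on which the curve is smooth and every $\ell(Z_a)$ takes its generic value. The tuple $a'$ is determined by these values, so $a'=\lfloor a\rfloor$ for all $f\in U$. Since $\K$ is infinite, $a\in H(P_1,\dots,P_r)$ if and only if $a'=a$. Finally, $\ell(Z_a-P_i)=\ell(Z_a)$ if and only if $a'_i<a_i$.
\end{proof}

Given $a\in\N_0^r$, call the pairs $(i,j)$ with $1\leq i\leq r$ and $1\leq j\leq a_i$ \emph{slots}. A point $m\in I$ may be placed in the slot $(i,j)$ if $w_i(m)\leq j$. Let $\operatorname{mat}(a)$ be the largest number of points of $I$ that can be placed in distinct slots.

\begin{corollary}\label{matching}
For $f\in U$ and $a\in\N_0^r$, we have $\ell(Z_a)=1+|a|-\operatorname{mat}(a)$.
\end{corollary}

\begin{proof}
By the deficiency form of Hall's theorem \cite[Section 1.3]{LP}, $|a|-\operatorname{mat}(a)$ is the maximum, over all sets of slots, of the size of the set minus the number of points that may be placed in it. Adding to the set a slot $(i,j')$ below one of its slots $(i,j)$ admits no new point. So it is enough to consider the sets $\{(i,j):j\leq b_i\}$ with $b\leq a$, and these give $\eps(b)$.
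\end{proof}

\begin{corollary}\label{onepoint}
Let $f\in U$, and let $t_1\leq\dots\leq t_g$ be the values of $w_1$ on $I$, listed with repetitions. The gaps at $P_1$ are $n_1=t_1=1$ and $n_j=\max\{t_j,n_{j-1}+1\}$ for $j=2,\dots,g$.
\end{corollary}

\begin{proof}
The number of gaps not exceeding $a$ is $\operatorname{mat}(a)$. It is at least $j$ if and only if $t_1,\dots,t_j$ fit, in this order, into the last $j$ slots. This says that $a\geq\max_{l\leq j}(t_l+j-l)$, and the right side satisfies the stated recursion. The first gap is $1$ because $g\geq1$.
\end{proof}

Recall that the Kim map sends a gap $\alpha$ at $P_1$ to $\min\{t:(\alpha,t)\in H(P_1,P_2)\}$.

\begin{corollary}\label{twopoints}
Let $f\in U$. Start with the list of the $g$ pairs $(w_1(m),w_2(m))$, $m\in I$. As long as two pairs agree in one coordinate, choose one of the two whose other coordinate is not larger, and add $1$ to its common coordinate. This process stops, and the final list is the graph of the Kim map. The pure gaps at $(P_1,P_2)$ are the pairs $(\alpha,\beta')$ for which the final list contains $(\alpha,\beta)$ and $(\alpha',\beta')$ with $\alpha<\alpha'$ and $\beta>\beta'$.
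\end{corollary}

\begin{proof}
A value that occurs in some coordinate still occurs there after each step. Hence no entry is raised $g$ times, and the process stops.

We claim that a step does not change $\operatorname{mat}(a)$, computed from the current list. Suppose that $p=(\alpha,\beta)$ and $p'=(\alpha,\beta')$ with $\beta\leq\beta'$, and that $p$ becomes $(\alpha+1,\beta)$. A placement for the new list is valid for the old one. A placement for the old list remains valid unless $p$ occupies the slot $(1,\alpha)$. In that case, put $p'$ in this slot, and give $p$ the former slot of $p'$, if there was one. That slot is $(1,j)$ with $j>\alpha$, or $(2,j)$ with $j\geq\beta'\geq\beta$, so the new placement is valid. This proves the claim.

In the final list, the entries in each coordinate are distinct. So $\operatorname{mat}(a)$ is the number of pairs $(\alpha,\beta)$ with $\alpha\leq a_1$ or $\beta\leq a_2$. By Corollary \ref{matching}, $\ell(Z_a-P_1)=\ell(Z_a)$ if and only if the list contains a pair $(a_1,\beta)$ with $\beta>a_2$. The symmetric statement holds for $P_2$, and both assertions follow.
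\end{proof}

\section{Plane curves with three distinguished points}\label{sec6}

Take $P_1=(1:0:0)$, $P_2=(0:1:0)$ and $P_3=(0:0:1)$. The curves in Theorem \ref{three} are defined by general combinations of the monomials $X^{i}Y^{j}Z^{l}$ of degree $d$ with
$$
j+el\geq e,\qquad l+ei\geq e,\qquad i+ej\geq e .
$$
Their Newton polygon is a hexagon, which degenerates to a triangle when $e=d-1$. Each of the three inequalities defines an edge of lattice length one, and the corresponding points at infinity are $P_1,P_2,P_3$. By Lemma \ref{general}, hypothesis \eqref{hyp} holds with all $\mu_i=1$. The plane curve is smooth as well, since it has a nonzero linear term at each vertex. The interior points are the triples $(i,j,l)=(\alpha+1,\beta+1,\gamma+1)$ with $(\alpha,\beta,\gamma)\in\N_0^3$, and their lattice distances to the three edges are the functions $w_1,w_2,w_3$ of Theorem \ref{three}. So Theorem \ref{semigroup} and semicontinuity apply to the general such curve.

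\begin{proof}[{\bf Proof of Theorem \ref{three}}]
Put $k=d-3$. For the dimension formula, it suffices by Theorem \ref{semigroup} to show that $\eps(a)\geq\eps(b)$ whenever $b\leq a$ and $\eps(b)>0$. This is clear if $M_b$ is empty, so assume that it is not.

Let $\alpha_0,\beta_0,\gamma_0$ be the minima of the three coordinates on $M_b$, and let $s\leq k$ be their sum. Then $M_b$ lies in the triangle $\alpha\geq\alpha_0$, $\beta\geq\beta_0$, $\gamma\geq\gamma_0$, whose sides have length $k-s$, and it meets each side. On the side $\gamma=\gamma_0$, let $\beta_0+t_1$ be the least value of $\beta$ on $M_b$. Define $t_2$ and $t_3$ cyclically, and put $t=t_1+t_2+t_3$. Then $b_1\leq\beta_0+t_1+e\gamma_0$. Adding the three inequalities of this form gives
$$
|b|\leq(e+1)s+t .
$$
The first $t_1$, $t_2$ and $t_3$ points of the three cyclically oriented sides are distinct and do not belong to $M_b$. Hence
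$$
N(b)\geq\binom{k+2}2-\binom{k-s+2}2+t=\frac{s(2k+3-s)}2+t ,
$$
and therefore
\begin{equation}\label{key}
0<\eps(b)\leq\frac{s(2e+s-2k-1)}2 .
\end{equation}
Thus $2e+s\geq2k+2$, which gives $2(k-s)\leq2e-2$. Each coordinate therefore varies by less than $e$ on $M_b$, and so each $w_i$ is injective on $M_b$. As we raise $b$ to $a$ one unit at a time, each step removes at most one point of $M_b$. So $\eps(a)\geq\eps(b)$, as required.

A pure gap has positive coordinates. Let $a$ have positive coordinates. If $\eps(a)\leq0$, then $\ell(Z_a)=1$ and $a$ is a pure gap. Suppose $\eps(a)>0$. Lowering $a_i$ by one changes $\eps$ by $c-1$, where $c$ is the number of $m\in I$ with $w_i(m)=a_i$ and $w_j(m)>a_j$ for $j\neq i$. By the dimension formula, $c\leq1$, and $\ell(Z_a-P_i)=\ell(Z_a)$ if and only if $c=1$. This gives the description of the pure gaps.

If $2e+2\leq d$, then $2e+s\leq2k+1$, and \eqref{key} is impossible. So $\eps(a)>0$ forces $N(a)=g$, and $\ell(Z_a)=\max\{1,|a|+1-g\}$. The pure gaps are then the $\binom g3$ positive triples with $|a|\leq g$. If $2e+2>d$, choose any $m\in I$ and put $a_i=w_i(m)-1$. Then $|a|=(e+1)(d-3)>d(d-3)/2=g-1$, while $z^m\in\cL(W-Z_a)$. Hence $\ell(Z_a)>\max\{1,|a|+1-g\}$.
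\end{proof}

\begin{example}
Let $d=6$ and $e=3$, so that $g=10$. The pairs $(w_1(m),w_2(m))$ are
$$
(1,10),\ (2,7),\ (3,4),\ (4,1),\ (4,8),\ (5,5),\ (6,2),\ (7,6),\ (8,3),\ (10,4).
$$
The process of Corollary \ref{twopoints} turns $(4,1)$ into $(9,1)$, $(3,4)$ into $(3,7)$, and $(2,7)$ into $(2,9)$. So the Kim map is
$$
\begin{array}{|c|cccccccccc|}
\hline \text{gap at }P_1&1&2&3&4&5&6&7&8&9&10\\
\hline \text{gap at }P_2&10&9&7&8&5&2&6&3&1&4\\
\hline
\end{array}
$$
Both points have the ordinary gap sequence. However, the permutation has only $38$ inversions, so there are $38$ pure gaps at $(P_1,P_2)$, out of a possible $\binom{10}{2}=45$.
\end{example}

\begin{example}
Let $\Delta=[0,p]\times[0,q]$ with $p,q\geq2$, and let $D=a\dv_\infty(x)-b\dv_\infty(y)$ with $b\geq1$. Suppose that $A$ lies in a translate of $I$ and has height $s$. The coefficients of $D_A-D$ at the points of the two horizontal edges add up to $p(s+b)$, whereas $\#A\leq(p-1)(s+1)$. So Theorem \ref{dimension} gives $\ell(D)=\max\{0,\deg D+1-g\}$. This recovers the theorem of \cite{GMR} on general curves in $\PP^1\times\PP^1$.
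\end{example}

\begin{remark}
The irreducibility condition in \eqref{hyp} cannot be omitted. Suppose that a smooth quartic misses the coordinate vertices, is transverse to the axes, and meets them in three collinear points $P_1,P_2,P_3$, one on each axis. Then $\ell(P_1+P_2+P_3)=2$ on every smooth member of the family, while the formula of Theorem \ref{semigroup} gives $1$.

The restriction to $U$ is also needed, since a point at infinity of a special quartic may be an inflection point. It is not needed if $w_1,\dots,w_r$ are injective on $I$, because then $\cL(W-Z_a)$ is spanned by monomials on every smooth member. In Theorem \ref{three} this happens for $e\geq d-2$. This explains why the results of \cite{BC} do not depend on the coefficients.
\end{remark}

\begin{remark}
Suppose that $f_0$ and its points at infinity are defined over $\F_q$. The complement of $U$ lies in a hypersurface of $V$. So Theorem \ref{semigroup} holds for all but $O(q^{s(g-1)})$ of the $q^{sg}$ members of the family over $\F_{q^s}$, as $s\to\infty$. For these curves, it supplies all the pure gaps and floors that enter the minimum distance bounds of \cite[Theorem 3.4]{CT} and \cite{MMP} for codes supported at infinity. It does not say that a given curve with many rational points belongs to $U$, and we claim no new code parameters.
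\end{remark}

\end{document}
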